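# All supersymmetric position-dependent sources for 3d $\mathcal N=2$ and 4d $\mathcal N=1$ theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the background chiral and vector multiplets on Minkowski space that preserve any of the eight real supercharges of a 3d $\mathcal N=2$ or 4d $\mathcal N=1$ superconformal theory. No projection condition or isometry is assumed. A non-trivial background preserves 0, 1, 2 or 4 supercharges, and never three. For neutral chiral multiplets and for non-abelian vector multiplets we give the general solution. Besides the known families it contains codimension-two defects with an arbitrary angular profile, beams governed by the Lewy and Mizohata operators, and smooth half-BPS pulses. We also classify the supersymmetric modulated masses on $S^3$.

## Introduction

A coupling that varies in space-time can preserve supersymmetry if it is treated as part of a background multiplet [1,2]. Anderson and Roberts [3] used this idea to construct sources for 3d $\mathcal N=2$ and 4d $\mathcal N=1$ theories that preserve half of the Poincaré supersymmetry, and they found scale-invariant members with extra superconformal charges. They first choose a projector on constant spinors and then solve for the source. This leaves open whether the list is complete, and which other fractions occur.

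Related constructions also start from a projector or a symmetry ansatz. They include Janus interfaces [4], couplings depending on several coordinates in $\mathcal N=4$ Yang–Mills theory [5], inhomogeneous masses [6,7] and impurities [8].

The closest general results concern curved space. The geometric conditions for one Lorentzian supercharge are known [9,10], as are Euclidean conditions on flavour backgrounds [11]. The maximally supersymmetric backgrounds of minimal off-shell supergravity are also known [2,10,12]. A nowhere vanishing source of non-zero dimension can serve as a conformal compensator, so our half-BPS sources are Weyl transforms of those backgrounds. Their list can be anticipated in this way.

In this work we solve for the source and its supercharges together. To our knowledge, the new results are the exhaustive classification with its closed forms, the determination of all cases with two supercharges, and the exclusion of three. The tools are the twistor description of conformal Killing spinors [13] and the closure of the preserved superalgebra. As in [3], the analysis is semi-classical: we solve the BPS equations of the background.

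## Background fields and supersymmetry

Let $u=t+z$, $v=t-z$, $w=x+iy$, and
$$X=\begin{pmatrix}u&\bar w\\ w&v\end{pmatrix},\qquad \nabla=\begin{pmatrix}\partial_u&\partial_w\\ \partial_{\bar w}&\partial_v\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\tag{1}$$
so that $d\phi=\mathrm{tr}(\nabla\phi\,dX)$. In 3d we set $y=0$ and $\partial_w=\partial_{\bar w}=\frac12\partial_x$.

A supersymmetry parameter is a conformal Killing spinor $\zeta=a+Xb$, labelled by $Z=(a,b)\in\mathbb C^4$. Poincaré supercharges have $b=0$. We write $e_1,e_2$ for the standard basis of $\mathbb C^2$.

For a neutral chiral multiplet $(\phi,F)$ of dimension $\Delta$, the BPS equation of [3] reads in both dimensions
$$(\nabla\phi)\,\zeta+\Delta\,\phi\,b=F\,J\bar\zeta ,\tag{2}$$
where a constant has been absorbed into $F$. Contracting with $\bar\zeta$ eliminates $F$:
$$K\phi+\Delta(\bar\zeta^Tb)\,\phi=0,\qquad K\phi\equiv\bar\zeta^T(\nabla\phi)\zeta .\tag{3}$$
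Here $K$ is a real conformal Killing vector. For a single $Z$, the remaining component of (2) just determines $F$.

All fields are smooth on a connected open set. Let $W\subset\mathbb C^4$ be the real vector space of parameters that they preserve, and let $n=\dim_{\mathbb R}W$. A background is *trivial* if it consists only of flat connections and constant scalars with $\Delta=0$. Our normal forms hold near every point of a dense open subset, up to conformal, R-symmetry and gauge transformations.

Define
$$c(Z,Z')=a^Tb'-b^Ta',\qquad \omega(Z,Z')=c(\bar Z,Z')=\alpha(Z,Z')+i\gamma(Z,Z'),\tag{4}$$
with $\alpha$ real antisymmetric and $\gamma$ real symmetric. In 4d the conformal and R-symmetries act as the group $U(2,2)$ preserving $\omega$. In 3d they act as $Sp(4,\mathbb R)\times U(1)$, and the first factor preserves $c$. We use Witt's theorem throughout: an isomorphism between subspaces that preserves a non-degenerate Hermitian or symplectic form extends to an isometry of the whole space.

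The classification rests on four facts.

**(A) Bound.** If $\Delta\phi\neq0$ at a point, then $\zeta=0$ there implies $b=0$ by (2), and so $Z=0$. Thus $W$ injects into $\mathbb C^2$, and $n\le4$.

**(B) Dichotomy.** If $F\equiv0$, then $W$ is a complex subspace. If $Z\ne0$ and $iZ$ both lie in $W$, then $F\bar\zeta=0$, so $F\equiv0$. Therefore $F\not\equiv0$ implies $W\cap iW=0$. In that case real-independent elements of $W$ are complex-independent.

**(C) Closure.** The multiplets are off-shell representations of the superconformal algebra, so $W$ is the odd part of a subalgebra. Up to a real normalisation, the square of the supercharge $Z$ acts on $Z'$ as
$$T(Z,Z')=\omega(Z,Z')Z-\omega(Z,Z)Z'+c(Z,Z')\bar Z,\tag{5}$$
where the last term is present only in 3d. The first and last terms are the action of $K$. The middle term is an R-rotation, whose coefficient is fixed by the Jacobi identity $T(Z,Z)=0$. Hence $T(W,W)\subset W$.

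Suppose that $W\cap iW=0$ and that $Z,Z'\in W$ are independent. In 3d, suppose also that $c(Z,Z')=0$. Then
$$T-\alpha(Z,Z')Z=i\big[\gamma(Z,Z')Z-\gamma(Z,Z)Z'\big]$$
lies in $W\cap iW$, so
$$\gamma(Z,Z)=\gamma(Z,Z')=0.\tag{6}$$

**(D) Planes.** For complex-independent $Z_1,Z_2$, form the matrix $M=(\zeta_1,\zeta_2)=\mathbf a+X\mathbf b$ and let
$$f=\det M=\det\mathbf a+\mathrm{tr}(X\mathbf b\,\mathrm{adj}\,\mathbf a)+\det X\det\mathbf b .$$
The coefficients of $f$ are linear in $Z_1\wedge Z_2$. In 4d this linear map is injective. In 3d its kernel is spanned by the symplectic bivector $\Pi$, which is not decomposable. So $f\not\equiv0$ in both cases.

From $df=f\,\mathrm{tr}(\mathbf bM^{-1}dX)$ and $M^T\mathbf b-\mathbf b^TM=cJ$ (valid in 3d) we obtain
$$\mathbf bM^{-1}=\nabla\log f+\frac{c(Z_1,Z_2)}{2f}J,\tag{7}$$
where again the last term is present only in 3d.

Now send a point with $f\ne0$ to infinity, and change basis so that $\mathbf b=1$. In 4d, or in 3d with $c=0$, the matrix $-\mathbf a$ is a point of complexified space-time. After a translation,
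$$f=\det(X-iY),\tag{8}$$
where the real vector $Y$ is zero, null, spacelike or timelike. On this plane $\omega=2i\,b^\dagger Yb'$, so the four types are conformally inequivalent.

## $\mathcal N=2$ theories in 2+1 dimensions

Write $Z=p+iq$ with $p,q$ real. These two vectors are either parallel, or span a Lagrangian plane, or span a symplectic plane. So a single supercharge has one of the normal forms
$$Z_\kappa=(e_1,\,i\kappa e_1),\quad\kappa=0,\pm1,\qquad\text{or}\qquad Z_{\rm st}=(e_1+ie_2,\,0).\tag{9}$$

For $Z_{\rm st}$ we have $K=\partial_t$. For $Z_\kappa$, put $s=1+i\kappa u$. Then $\zeta=(s,i\kappa x)$ and
$$K=|s|^2\partial_u+\kappa^2ux\,\partial_x+\kappa^2x^2\partial_v .$$
The orbits of this vector are labelled by
$$\rho=x/|s|,\qquad \tau=v-\kappa^2u\rho^2,$$
and $(u,\rho,\tau)$ are global coordinates.

We start with a vector multiplet $(A,\sigma,D)$ for any compact flavour group. Unlike [3], we keep the field strength $\mathcal F$. The BPS equation is
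$$(\mathcal D\sigma+i\mathcal B)\zeta+\sigma b=DJ\zeta,\qquad \mathcal B=\begin{pmatrix}\mathcal F_{ux}&\mathcal F_{uv}\\ \mathcal F_{uv}&\mathcal F_{xv}\end{pmatrix}.\tag{10}$$
Here $\mathcal D$ is the gauge-covariant version of $\nabla$, and $\mathcal B$ is the matrix of the one-form $*\mathcal F$. The equation is complex-linear in $Z$. Let $\nu=\mathrm{Im}(\bar\zeta^1\zeta^2)$, which equals $1$ for $Z_{\rm st}$ and $\kappa x$ for $Z_\kappa$.

**Theorem 1.** *A non-trivial supersymmetric vector multiplet has $n=2$ or $n=4$. The general solutions are as follows.*

1. *For $W=\mathbb CZ_0$: the fields $A_v,A_x,\sigma$ are arbitrary functions of $(v,x)$, with $A_u=0$ and $D=-\frac12\mathcal D_x\sigma$.*
2. *For $W=\mathbb CZ_{\rm st}$ or $\mathbb CZ_{\pm1}$: $A$ is any $K$-invariant connection, $\sigma=\iota_KA/\nu$, and $2\nu D=\iota_K{*\mathcal F}+\sigma\,\mathrm{Im}(\bar\zeta^Tb)$.*
3. *For $n=4$: with $\sigma_0$ a constant generator and $f$ as in (8), either*
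$$\sigma=\frac{\sigma_0}{|f|},\quad *\mathcal F=-\sigma\,d\arg f,\quad D=0,\qquad\text{or}\qquad \sigma=\frac{\sigma_0}x,\quad\mathcal F=0,\quad D=\frac{\sigma_0}{2x^2}.\tag{11}$$

*Proof.* For $Z_0$, equation (10) says $\mathcal D_u\sigma=\mathcal F_{ux}=\mathcal F_{uv}=0$ and $D=-\frac12\mathcal D_x\sigma$. The gauge $A_u=0$ gives case 1.

Where $\nu\neq0$, we can write $b=(S+\mu J)\zeta$ with $S$ real symmetric and $\mu$ real. Then $\nabla\nu=\nu S$, and (10) becomes
$$[\nu^{-1}\mathcal D(\nu\sigma)+i\mathcal B]\zeta=(D-\mu\sigma)J\zeta.$$
At any given point, a Lorentz transformation and a scaling set $\zeta=(1,\pm i)$. One of the four real components then fixes $D$. The other three are the components of
$$\iota_K\mathcal F+\mathcal D(\nu\sigma)=0.\tag{12}$$
In the gauge $\iota_KA=\nu\sigma$ this says $\mathcal L_KA=0$. Contracting (10) with $\bar\zeta$ gives the stated value of $D$, which proves case 2.

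If $W$ contains a complex plane, multiply (10) by $M^{-1}$ and use (7). The symmetric and antisymmetric parts give
$$\mathcal D\sigma+i*\mathcal F=-\sigma\,d\log f,\qquad D=\frac{c\,\sigma}{2f}.$$
So $\sigma_0=|f|\sigma$ is covariantly constant, and the curvature points along it. A non-trivial background therefore has $\sigma\ne0$, and argument (A) gives $n=4$.

If $c=0$ we obtain the first solution in (11). Its Bianchi identity is $\partial^\mu\,\mathrm{Im}(\bar f^{-1/2}\partial_\mu f^{-1/2})=0$, which holds because $f^{-1/2}$ is harmonic.

If $c\neq0$, the reality of $D$ makes $f/c$ real. Then $Z_1\wedge Z_2/c$ is a real bivector, and we may take $Z_1=(e_1,0)$, $Z_2=(0,e_1)$. This gives $f=x$, $c=1$ and the second solution. ∎

We now turn to chiral multiplets. Below, $g$ is an arbitrary smooth complex function, $\lambda$ is a constant, and $(r,\theta)$ are polar coordinates in the $(x,z)$ plane.

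**Theorem 2.** *A non-trivial supersymmetric chiral multiplet has $n=1$, $2$ or $4$. The general solutions preserving $Z_{\rm st}$ and $Z_\kappa$ are, respectively,*
$$\phi=g(x,z),\qquad F=-\tfrac12(\partial_x-i\partial_z)\phi,\tag{13}$$
$$\phi=s^{-\Delta}g(\rho,\tau),\qquad F=-\frac{s^{1-\Delta}}{\bar s\,|s|}\left(\tfrac12\partial_\rho+i\kappa\rho\,\partial_\tau\right)g.\tag{14}$$
*If $n=2$, the source is (13) or (14) with $F=0$, or it is (13) with*
$$\phi=g(x)\qquad\text{or}\qquad\phi=r^{-\Delta}g(\theta).\tag{15}$$
*If $n=4$, then $\Delta\neq0$ and, with $f$ as in (8),*
$$\phi=\lambda f^{-\Delta},\ \ F=0,\qquad\text{or}\qquad\phi=\lambda x^{-\Delta},\ \ F=\tfrac12\Delta\lambda x^{-\Delta-1}.\tag{16}$$
*Conversely, each listed source preserves at least the stated number of supercharges.*

*Proof.* For $Z_{\rm st}$, equation (3) is $\partial_t\phi=0$. For $Z_\kappa$ it is $K(s^\Delta\phi)=0$. The second row of (2) then gives $F$, which proves (13) and (14).

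Suppose $F\equiv0$. If $W$ is a complex line we are done. Otherwise (2) and (7) give $\nabla(\phi f^\Delta)=0$ and $\Delta\phi\,c=0$. Non-triviality requires $\Delta\phi\not\equiv0$, so $c=0$. Together with (A), this gives the first solution in (16).

From now on let $F\not\equiv0$ and $n\ge2$, so that $W\cap iW=0$. Contract (2) for $Z$ with $\zeta'$, and subtract the same expression with $Z$ and $Z'$ exchanged. Since $\nabla\phi$ is symmetric in 3d, the derivatives cancel:
$$\Delta\,\phi\,c(Z,Z')=2F\,m(Z,Z'),\qquad m\equiv\mathrm{Re}\det(\bar\zeta,\zeta').\tag{17}$$

*Case I: $c$ vanishes on $W$.* The complex span of $W$ is isotropic for $c$, so $n=2$. By (6), $\gamma=0$ on $W$. For a basis $Z=p+iq$, $Z'=p'+iq'$, the conditions $c=\gamma=0$ say that $p,p'$ are $c$-orthogonal to $q,q'$, and that
$$c(p,p')=c(q,q')=\tfrac12\alpha(Z,Z').$$

If $\alpha=0$, the four vectors span a Lagrangian plane, which we move to $b=0$. By (17) we have $m=0$, so the Hermitian form $-i\det(\bar a,a')$ is real on $W$. It has signature $(1,1)$, so $W$ contains two null lines. A null spinor is real up to a phase, so we may take $a=e_1$ and $a'=e^{i\beta}e_2$. Then $m=\cos\beta=0$. Equation (2) for $e_1$ and $ie_2$ says exactly that $\phi=g(x)$ and $F=-\frac12g'$.

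If $\alpha\ne0$, the four vectors form a symplectic basis after rescaling $Z'$. We may therefore take $Z=Z_{\rm st}$ and $Z'=(0,e_1+ie_2)$. The first gives (13). The second has $\zeta'=t(1,i)+(x-iz)(i,1)$, and its equation reduces to $(x\partial_x+z\partial_z+\Delta)\phi=0$. This is the second profile in (15).

*Case II: $c$ does not vanish on $W$.* We claim that, after an R-rotation, $W$ contains a real symplectic plane.

First suppose that some pair in $W$ has $c(Z,Z')\neq0$ and a complex span that is closed under conjugation. Expanding $\bar Z$ in this basis gives
$$c(Z,Z')\bar Z=\omega(Z,Z')Z-\omega(Z,Z)Z'.$$
So $T$ is twice the right-hand side, and the argument for (6) applies again. It follows that $c\bar Z=\alpha Z$, and likewise $c\bar Z'=\alpha Z'$. The two vectors are therefore real up to a common phase, as claimed. There are now three possibilities.

- If $n=2$, the condition $T\in W$ places $\bar Z$ and $\bar Z'$ in the complex span of $W$. The preceding paragraph applies.
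- If $\Delta=0$, equation (17) gives $m\equiv0$. By (D) this means $p\wedge p'+q\wedge q'=\mu\Pi$ for some constant $\mu$. If $\mu\ne0$, the four vectors are proportional to a symplectic basis and $c(Z,Z')=0$. So a pair with $c\neq0$ has $\mu=0$, and its four vectors lie in one real plane. The preceding paragraph applies again.
- If $\Delta\neq0$ and $n\ge3$, evaluate (17) at a point where $\phi F\neq0$. It shows that $c$ has a fixed phase on $W$, and an R-rotation makes $c$ real there. Every $Z\in W$ then has an independent partner with $c(Z,Z')=0$, so $\gamma=0$ on $W$ by (6). Now (5) gives $c(Z,Z')\bar Z\in W$, and hence $\bar W=W$. Thus $W=U_1\oplus iU_2$ with $U_1,U_2$ real. They are $c$-orthogonal because $c$ is real on $W$. Since $c\neq0$, one of them contains a symplectic plane.

This proves the claim. Move the plane to the span of $(e_1,0)$ and $(0,e_1)$. Equation (2) then gives
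$$\partial_u\phi=\partial_v\phi=0,\qquad F=-\tfrac12\partial_x\phi,\qquad (x\partial_x+\Delta)\phi=0.$$
This is the second solution in (16), and $F\not\equiv0$ requires $\Delta\ne0$. It also solves (2) for $(ie_2,0)$ and $(0,ie_2)$. By (A), $n=4$. ∎

The chiral sources of [3] are (13) and (14) with $F=0$ and $\kappa=0$, together with the Janus profile $g(x)$. Its scale-invariant sources are the wall $\lambda x^{-\Delta}$ and conformal images of (16) with $Y$ zero or spacelike.

The profile $r^{-\Delta}g(\theta)$ is a line defect preserving $\mathfrak{osp}(1|2)$ for *every* function $g$. It preserves one Poincaré and one conformal supercharge, so it is not found by halving the Poincaré supersymmetry. For $\kappa=\pm1$, the operator in (14) is the Mizohata operator. Any holomorphic function of $\tau-i\kappa\rho^2$ lies in its kernel and gives $n\geq2$.

## $\mathcal N=2$ theories on $S^3$

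Following [3], consider an abelian vector multiplet with $\mathcal F=0$ and complex $\sigma,D$. The parameters $\epsilon$ and $\bar\epsilon$ are independent and both obey the Euclidean continuation of (10). So the number of preserved supercharges is $2\dim_{\mathbb C}W$, out of eight. Let $\hat x\in S^3\subset\mathbb R^4$.

**Theorem 3.** *A smooth non-trivial supersymmetric mass on $S^3$ preserves two or four supercharges. Up to a conformal transformation, possibly reversing orientation, $\sigma$ is the boundary value of a holomorphic function on the unit ball of $\mathbb C^2$. The masses that can be completed to half-BPS backgrounds are exactly*
$$\sigma=\frac1{k_0+k\cdot\hat x},\tag{18}$$
*with $(k_0,k)\in\mathbb C^5$ and a denominator that does not vanish on $S^3$.*

*Proof.* The conformal group $Sp(1,1)$ acts on $\mathbb C^4=\mathbb H^2$. Up to scale, it has three orbits of non-zero vectors: positive, negative and null.

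A null spinor vanishes at one point, which we send to infinity to make $\zeta$ constant. The condition $\zeta^T(\nabla\sigma)\zeta=0$ then says that $\sigma$ is holomorphic on a family of parallel planes. In the flat frame $\sigma$ decays at infinity, so it vanishes by Liouville's theorem. The background is then trivial.

A non-null spinor is conformal to a left- or right-invariant Killing spinor. For these, the BPS equation fixes $D$ and imposes the tangential Cauchy–Riemann equation on $\sigma$ [3]. By the Bochner–Hartogs theorem, its smooth solutions extend holomorphically to the ball.

If $\dim_{\mathbb C}W\geq2$, equation (7) gives $\sigma=\lambda/f$ and $D=c\sigma/2f$, and (A) gives $\dim_{\mathbb C}W=2$. No reality condition restricts $c$. In the round frame, $f$ is an affine function of $\hat x$. Every such function occurs, because any bivector can be made decomposable by adding a multiple of $\Pi$. ∎

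Thus the quarter-BPS series of [3] is complete up to conformal maps, once its exponents are allowed to vanish. It also contains half-BPS members that are not conformal to a constant mass. An example is $1/(1+\varepsilon z_1)$, where $z_1$ is a coordinate on $\mathbb C^2$ and $0<|\varepsilon|<1$.

## $\mathcal N=1$ theories in 3+1 dimensions

By Witt's theorem, every supercharge is equivalent to a real multiple of some $Z_\kappa$. Now $\zeta=(s,i\kappa w)$ and
$$K=|s|^2\partial_u+i\kappa\bar s w\,\partial_w-i\kappa s\bar w\,\partial_{\bar w}+\kappa^2|w|^2\partial_v .$$
The orbits of $K$ are light rays, labelled by
$$\xi=w/s,\qquad\tau=v-\kappa^2u|\xi|^2 .$$
They are parallel for $\kappa=0$, and they form the Robinson congruence [13] for $\kappa=\pm1$. In this section $w=re^{i\theta}$.

**Theorem 4.** *A non-trivial supersymmetric chiral multiplet has $n=1$, $2$ or $4$. The general solution preserving $Z_\kappa$ is*
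$$\phi=s^{-\Delta}g(\xi,\bar\xi,\tau),\qquad F=-\frac{s^{1-\Delta}}{\bar s^{2}}\left(\partial_{\bar\xi}+i\kappa\xi\,\partial_\tau\right)g .\tag{19}$$
*If $n=2$, the source is (19) with $F=0$, or it has $F=-\partial_{\bar w}\phi$ and*
$$\phi=g(y)\qquad\text{or}\qquad\phi=r^{-\Delta}g(\theta).\tag{20}$$
*If $n=4$, then $\Delta\neq0$ and, with $f$ as in (8),*
$$\phi=\lambda f^{-\Delta},\ \ F=0,\qquad\text{or}\qquad\phi=\lambda y^{-\Delta},\ \ F=\tfrac i2\Delta\lambda y^{-\Delta-1}.\tag{21}$$
*Conversely, each listed source preserves at least the stated number of supercharges.*

*A non-trivial supersymmetric vector multiplet has $W=\mathbb CZ_\kappa$. Its gauge field is an arbitrary connection on the space of rays $(\xi,\tau)$, and this determines $D$.*

*Proof.* Equation (3) is $K(s^\Delta\phi)=0$. The second row of (2) is $(s\partial_{\bar w}+i\kappa w\partial_v)\phi=-\bar sF$. On functions of $(\xi,\bar\xi,\tau)$, the operator on the left equals $(s/\bar s)(\partial_{\bar\xi}+i\kappa\xi\partial_\tau)$. This proves (19).

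If $F\equiv0$ and $W$ contains a complex plane, (7) gives $\phi=\lambda f^{-\Delta}$. Non-triviality requires $\Delta\neq0$, and (A) gives $n=4$.

If $F\not\equiv0$ and $n\ge2$, then (6) shows that $\omega$ is real and antisymmetric on $W$. Witt's theorem leaves two normal forms for a pair of elements.

- If $\alpha=0$, take $(e_1,0)$ and $(e_2,0)$. Equation (2) becomes $\nabla\phi=FJ$, so $\phi=g(y)$ and $F=-\partial_{\bar w}\phi$.
- If $\alpha\neq0$, take $(e_1,0)$ and $(0,e_1)$. The first gives $\partial_u\phi=0$ and $F=-\partial_{\bar w}\phi$. The second has $\zeta=(u,w)$, and it adds $\partial_v\phi=0$ and $(w\partial_w+\bar w\partial_{\bar w}+\Delta)\phi=0$.

These are the two profiles in (20).

If $n\ge3$, choose a three-dimensional subspace of $W$. Its complex span cannot be totally null in signature $(2,2)$, so $\alpha$ has rank two on it. By Witt's theorem it has the basis $(e_1,0)$, $(e_2,0)$, $(0,e_1)$. Both forms in (20) must then hold, which gives the second solution in (21). This also solves (2) for $(0,e_2)$, so $n=4$ by (A).

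For a vector multiplet the BPS equation is
$$\begin{pmatrix}2\mathcal F_{u\bar w}&\mathcal F_{uv}+\mathcal F_{w\bar w}\\ \mathcal F_{uv}+\mathcal F_{w\bar w}&2\mathcal F_{wv}\end{pmatrix}\zeta=-iDJ\zeta .\tag{22}$$
Two complex-independent solutions would equate a symmetric matrix with an antisymmetric one, forcing $\mathcal F=D=0$. For one solution, set $\zeta=e_1$ at a point. Then (22) says $\mathcal F_{u\bar w}=\mathcal F_{uv}=0$ and $D=\frac12\mathcal F_{xy}$. The first conditions are $\iota_K\mathcal F=0$. In the gauge $\iota_KA=0$, they say that $A$ is pulled back from the space of rays. ∎

The two families with arbitrary functions in [3] are the Janus profile and (19) with $\kappa=F=0$. The second profile in (20) is a surface defect with $(1,0)$ superconformal symmetry. For $\Delta=0$ it allows a marginal coupling to depend arbitrarily on the angle around the defect.

For $\kappa=\pm1$, the auxiliary field in (19) is proportional to the Lewy operator applied to $g$. So $F$ vanishes precisely when $g$ is a CR function on the Heisenberg group. For example, with $\kappa=1$ and $k>0$, the Gaussian beam
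$$\phi=\frac{\lambda}{(1+iu)^{\Delta}}\exp\left(-ikv-\frac{k|w|^2}{1+iu}\right),\qquad F=0,\tag{23}$$
is smooth everywhere and preserves two supercharges.

## General backgrounds and smooth sources

The restriction on $n$ survives when several multiplets are combined, including charged ones.

**Theorem 5.** *In either Lorentzian setting, any non-trivial collection of chiral and vector multiplets has $n\in\{0,1,2,4\}$.*

*Proof.* Charges add only terms complex-linear in $Z$ to (2), so (B) still holds. Suppose that $n\ge3$.

If the vector multiplet is non-trivial, Theorem 4 excludes 4d. In 3d, Theorem 1 places $W$ inside a complex plane. Then $W\cap iW\neq0$, so every $F$ vanishes. Hence $W$ is the whole plane.

Otherwise the connection can be gauged away locally. If every $F$ vanishes, $W$ is complex, and one non-trivial component bounds $n$ by four. If some $F$ does not vanish, apply the proof of Theorem 2 or 4 to the common space $W$. It produces a subspace in normal form that forces every component to have the same wall profile, with its own $\lambda$ and $\Delta$. These components share four supercharges. ∎

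All of these values occur. A generic Janus profile is not half-BPS, so it has $n=2$. Using (13), or (19) with $\kappa=0$, one can join two generic Janus profiles with perpendicular normals, placed in disjoint regions. The result has $n=1$.

**Theorem 6.** *Let $\Delta>0$. Up to Poincaré transformations, the half-BPS neutral chiral sources that are smooth on all of Minkowski space are $\phi=\lambda f^{-\Delta}$, $F=0$, with*
$$f=1,\qquad f=t-z-i\ell,\qquad\text{or}\qquad f=(t-i\ell)^2-\vec x^{\,2},\tag{24}$$
*where $\ell\neq0$ is real. The smooth half-BPS vector multiplets in 3d are given by the first solution in (11) with the same functions $f$.*

*Proof.* A conformal image of a wall is singular on a timelike hypersurface, which cannot lie within null infinity. So only the first solutions in (11), (16) and (21) remain. These are smooth exactly when $f$ has no real zero.

If $\det\mathbf b\ne0$, a translation gives $f\propto(x-iY)^2$, with $x$ now the position vector. Its zeros satisfy $x\cdot Y=0$ and $x^2=Y^2$. Such a point exists unless $Y$ is timelike.

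If $\det\mathbf b=0$, then $f$ is affine and its gradient $\mathbf b\,\mathrm{adj}\,\mathbf a$ is a complex null vector. If the real and imaginary parts of the gradient are independent, $f$ has a zero. Otherwise the gradient vanishes or is a multiple of a real null vector. This leaves the first two functions in (24). ∎

The last source in (24) is a pulse that decays in every space-time direction and preserves half of all the supercharges. In [3], every non-constant Lorentzian source with four supercharges is singular.

## Conclusions and future directions

We have determined all neutral chiral sources and all vector sources that preserve some supersymmetry in 3d $\mathcal N=2$ and 4d $\mathcal N=1$ theories. The BPS equations are Weyl covariant, so the local results hold on any conformally flat space-time. For charged chiral multiplets we have determined the possible numbers of supercharges, but have not listed the profiles.

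The normal forms also bear on a puzzle raised in [3]. The holomorphic 3d source has no null isometry, whereas supersymmetric solutions of 4d $\mathcal N=1$ supergravity always have one [14]. The space $\mathbb CZ_{\rm st}$ contains no non-zero spinor that is real up to a phase, so it meets every $\mathcal N=1$ subalgebra trivially. A dual solution should therefore be sought in $\mathcal N=2$ supergravity, where timelike Killing vectors are allowed.

It would be interesting to construct holographic duals of the angular defects and the pulses, and to study their renormalisation. The closure argument also extends to theories with more supersymmetry, where $\omega$ becomes matrix-valued and there are more orbits to analyse.

## References

[1] N. Seiberg, hep-ph/9309335.

[2] G. Festuccia and N. Seiberg, arXiv:1105.0689.

[3] L. Anderson and M. M. Roberts, *Supersymmetric space-time symmetry breaking sources*, arXiv:1912.08961.

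[4] A. Clark and A. Karch, hep-th/0506265.

[5] C. Kim, E. Koh and K.-M. Lee, arXiv:0802.2143; J. Choi, J. J. Fernández-Melgarejo and S. Sugimoto, arXiv:1710.09792.

[6] K. K. Kim and O.-K. Kwon, arXiv:1806.06963; Y. Kim, O.-K. Kwon and D. D. Tolla, arXiv:2008.00868.

[7] I. Arav, K. C. M. Cheung, J. P. Gauntlett, M. M. Roberts and C. Rosen, arXiv:2007.15095; R. Dulac, arXiv:2611.03784.

[8] D. Bazeia and A. C. Lehum, arXiv:2604.14436.

[9] D. Cassani, C. Klare, D. Martelli, A. Tomasiello and A. Zaffaroni, arXiv:1207.2181; K. Hristov, A. Tomasiello and A. Zaffaroni, arXiv:1302.5228.

[10] J. T. Liu et al., *Rigid supersymmetric backgrounds of minimal off-shell supergravity*, arXiv:1207.2785.

[11] C. Closset, T. T. Dumitrescu, G. Festuccia and Z. Komargodski, arXiv:1309.5876; U. Naseer and C. Thull, arXiv:2110.09329.

[12] S. M. Kuzenko et al., *Three-dimensional N=2 supergravity theories: from superspace to components*, arXiv:1312.4267; see also *N-extended Killing superalgebras for lorentzian three-manifolds*, arXiv:2612.06484.

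[13] R. Penrose and W. Rindler, *Spinors and Space-Time*, Vol. 2 (Cambridge University Press, 1986).

[14] U. Gran, J. Gutowski and G. Papadopoulos, arXiv:0802.1779.
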